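\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks = true, citecolor = blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\ceff{\mathscr{C}}
\newcommand\rt{\text{\o}}
\newcommand\cd{\mathsf{c}}
\newcommand\R{\mathbb{R}}
\newcommand\Et{\mathbf{E}}
\newcommand\Pt{\mathbf{P}}
\newcommand\eps{\varepsilon}
\newcommand\lecx{\leq_{\mathrm{cx}}}
\newcommand\dd{\mathop{}\!\mathrm{d}}
\DeclarePairedDelimiter{\renorm}{\langle}{\rangle}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\title{Conductance of a subdiffusive random weighted tree: a short proof}
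\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Rousselin found the order of magnitude of the mean conductance between the
  root and level $n$ of a subdiffusive Galton--Watson tree with random weights.
  He also showed that the conductance, divided by its mean, tends to the limit
  of the additive martingale, almost surely and in $L^p$. We give a short proof
  of this theorem under the same hypotheses. The upper bound and the convergence
  both follow from one inequality for approximate fixed points of the smoothing
  transform, which is obtained by cutting the tree where the conductances of the
  edges first become small.

  \medskip
  \noindent\textbf{Keywords.} Galton--Watson trees, effective conductance,
  smoothing transform, stopping lines, convex order.

  \noindent\textbf{2010 Mathematics Subject Classification.} 60J80, 60F15,
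  60F25, 60E15.
\end{abstract}

\section{Introduction}

Escape probabilities of a reversible random walk are effective conductances of
an electric network (\cite{doyle_snell,lyons_peres}). On a recurrent tree, the
conductance between the root and level $n$ tends to zero, and its decay tells how
unlikely it is that an excursion from the root reaches that level. For the
randomly biased walk on a Galton--Watson tree in the subdiffusive regime, this
decay was determined by Rousselin \cite{rousselin}. The purpose of this note is
to give a simpler proof of his theorem.

\subsection{Conductance of a tree}

Let $t$ be a locally finite tree with root $\rt$. We write $\abs{x}$ for the
height of a vertex $x$, $xi$ for its $i$-th child, and $y \preceq x$ when $y$
lies on the path from $\rt$ to $x$. Suppose that each edge carries a positive
weight. Let $\cd(x)$ be the product of the weights along the path from $\rt$ to
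$x$, with $\cd(\rt) = 1$, and give conductance $\cd(x)$ to the edge between
$x \neq \rt$ and its parent.

For $n \geq 1$, the \emph{effective conductance} $\ceff_n(t)$ is the total
current which flows when the root is held at potential $0$ and the vertices of
height $n$ at potential $1$. It is $0$ if there is no such vertex. By Rayleigh's
principle, it is non-increasing in $n$.

On regular trees with critically scaled, independent random resistances, the mean
conductance is of order $1/n$, by a result of Addario-Berry, Broutin and Lugosi
\cite{abl}. Chen, Hu and Lin \cite{chl} extended this to Galton--Watson trees.
Non-linear conductances of Galton--Watson trees, with deterministic resistances,
are studied in \cite{avb}.

\subsection{Subdiffusive random weighted trees}

Let $\mathbf{A} = (A(1), \dotsc, A(\nu))$ be a random sequence of positive
numbers, of finite random length $\nu \geq 0$. Take independent copies
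$\mathbf{A}_x$ of $\mathbf{A}$, indexed by the finite words $x$ on the positive
integers, with $\mathbf{A}_\rt = \mathbf{A}$ for the empty word. They define a
random weighted tree $T$: a vertex $x$ has one child $xi$ for each term $A_x(i)$
of $\mathbf{A}_x$, and this term is the weight of the edge from $x$ to $xi$. The
associated random walk goes back to \cite{lyons_pemantle}, and its subdiffusive
behavior to \cite{hu_shi}. We write $\ceff_n$ for $\ceff_n(T)$.

Set
\[
  \psi(s) = \log \Et \sum_{i=1}^\nu A(i)^s
  \qquad \text{and} \qquad
  \kappa = \inf \{ s > 1 : \psi(s) = 0 \},
\]
with $\inf \emptyset = \infty$. Our standing hypotheses are those of
\cite{rousselin}:
\begin{gather}
  \psi(1) = 0, \label{Hnorm} \tag{$H_{\text{norm}}$} \\
  \psi'(1) \coloneqq \Et \sum_{i=1}^\nu A(i) \log A(i) \in [-\infty, 0),
  \label{Hder} \tag{$H_{\text{derivative}}$} \\
  \begin{dcases}
    \Et \Big[ \Big( \sum_{i=1}^\nu A(i) \Big)^\kappa \Big]
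    + \Et \sum_{i=1}^\nu A(i)^\kappa \log^+ A(i) < \infty
    & \text{if $1 < \kappa \leq 2$,} \\
    \Et \Big[ \Big( \sum_{i=1}^\nu A(i) \Big)^2 \Big] < \infty
    & \text{if $2 < \kappa \leq \infty$.}
  \end{dcases}
  \label{Hkappa} \tag{$H_\kappa$}
\end{gather}
The function $\psi$ is then finite and convex on $[1, \kappa \wedge 2]$, and
negative on $(1, \kappa) \cap (1, 2]$.

The \emph{additive martingale} $M_n = \sum_{\abs{x} = n} \cd(x)$ has an almost
sure limit $M_\infty$. As in \cite{rousselin}, we rely on the following classical
properties of this limit; see \cite{lyons} for the mean and
\cite[Theorems~2.1 and~2.2]{liu} for the moments and the tail. The notation
$f \asymp g$ means that $f/g$ is eventually bounded away from $0$ and $\infty$.

\begin{fact}\label{fact:liu}
  Under \eqref{Hnorm}, \eqref{Hder} and \eqref{Hkappa}, $\Et[M_\infty] = 1$.
  If $\kappa > 2$, then $\Et[M_\infty^2] < \infty$. If $\kappa \leq 2$, then
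  $\Pt(M_\infty > s) \asymp s^{-\kappa}$ as $s \to \infty$; in particular,
  $\Et[M_\infty^q] < \infty$ for $1 \leq q < \kappa$.
\end{fact}

\begin{theorem}[Rousselin \cite{rousselin}]\label{thm}
  Assume \eqref{Hnorm}, \eqref{Hder} and \eqref{Hkappa}. As $n \to \infty$,
  \begin{align*}
    \Et[\ceff_n] &\asymp n^{-1/(\kappa - 1)} && \text{if $1 < \kappa < 2$,} \\
    \Et[\ceff_n] &\asymp \frac{1}{n \log n} && \text{if $\kappa = 2$,} \\
    \Et[\ceff_n] &\sim \frac{1}{n \Et[M_\infty^2]}
    = \frac{1 - \Et \sum_{i} A(i)^2}{n \, \Et \sum_{i \neq j} A(i) A(j)}
    && \text{if $\kappa > 2$.}
  \end{align*}
  In all three cases, $\ceff_n / \Et[\ceff_n] \to M_\infty$ almost surely, and
  in $L^q$ for every $q \geq 1$ such that $\Et[M_\infty^q] < \infty$. This
  covers every $q \in [1, \kappa)$ if $\kappa \leq 2$, and $q = 2$ if
  $\kappa > 2$.
\end{theorem}

The hard part is the upper bound for $\kappa \leq 2$. The proof in
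\cite{rousselin}, which builds on Hu \cite{hu}, unfolds the recursion for
$\ceff_n$ over a number of generations of order $\log n$, estimates the $L^p$
norm of each term, and deduces a uniform lower bound on the tail of
$\ceff_n / \Et[\ceff_n]$.

We need none of these steps. Since $\ceff_n$ is monotone in $n$, it solves the
linear equation satisfied by $M_\infty$ up to an error whose $L^1$ norm is at
most $2(\Et[\ceff_n] - \Et[\ceff_{n+1}])$. This difference is the very quantity
that has to be bounded from below. We therefore keep $n$ fixed and prove a
stability inequality for the linear equation (Lemma~\ref{lem:stability}). One
choice of its parameters gives the upper bound, and another gives the almost sure
convergence.

\begin{remark}
  The stability inequality and its use are the contribution of this note. The
  plan of Section~\ref{sec:lower} and the final step for $\kappa > 2$ come from
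  \cite{rousselin}. The convex comparison in Lemma~\ref{lem:convex} appears, for
  smooth functions, in \cite{hu_shi,hu,rousselin}. Its first step is a special
  case of the Fellman--Jakobsson theorem on Lorenz curves
  (\cite{fellman,jakobsson}), and we prove it by a pointwise inequality. The
  splitting into an error that is small in $L^1$ and a sum of centered terms is
  used in \cite{chl}, at a deterministic generation. The passage from a
  subsequence to the whole sequence by monotonicity is found in
  \cite{chl,rousselin}. Stopping lines are a standard tool for branching
  processes (\cite{jagers,biggins_kyprianou}).
\end{remark}

\section{Algebraic identities and lower bound}\label{sec:lower}

For a word $x$, let $T[x]$ be the weighted tree built from
$(\mathbf{A}_{xy})_y$; when $x \in T$, it is the subtree rooted at $x$. If
$Z = Z(T)$ is a measurable function of the tree, we put $Z_x = Z(T[x])$ and define
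the \emph{smoothing transform} of $Z$ by
\[
  SZ = \sum_{i=1}^\nu A(i) Z_i .
\]
By \eqref{Hnorm}, $\Et[SZ] = \Et[Z]$ whenever $Z$ is integrable. Decomposing
$M_n$ at the first generation gives $SM_\infty = M_\infty$ almost surely. The
series and parallel laws give
\begin{equation}\label{eq:rec}
  \ceff_1 = S1, \qquad
  \ceff_{n+1} = S \Big( \frac{\ceff_n}{1 + \ceff_n} \Big)
  = S\ceff_n - S\big(\phi(\ceff_n)\big),
  \qquad \text{where } \phi(z) = \frac{z^2}{1 + \abs{z}} .
\end{equation}
The function $\phi$ is even, convex and $1$-Lipschitz on $\R$, and it increases
on $\R_+$. Let
\[
  u_n = \Et[\ceff_n], \qquad \delta_n = u_n - u_{n+1}, \qquad
  \Phi(t) = \Et[\phi(tM_\infty)].
\]
Taking expectations in \eqref{eq:rec} shows that $u_1 = 1$, that $0 < u_n < 1$
for $n \geq 2$, and that
\begin{equation}\label{eq:delta}
  \delta_n = \Et[\phi(\ceff_n)].
\end{equation}
By Jensen's inequality, $\phi(u_n) \leq \delta_n \to 0$. Hence $u_n$ decreases
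to $0$.

For a non-negative variable $\xi$ of finite positive mean, write
$\renorm{\xi} = \xi / \Et[\xi]$. For non-negative $X$ and $Y$, write $X \lecx Y$
if $\Et[g(X)] \leq \Et[g(Y)]$ for all convex $g : \R_+ \to \R_+$, infinite values
being allowed.

\begin{lemma}\label{lem:convex}
  For all $n \geq 1$, $\renorm{\ceff_n} \lecx M_\infty$.
\end{lemma}

\begin{proof}
  We first show that $\renorm{\xi/(1+\xi)} \lecx \renorm{\xi}$ for any $\xi$ as
  above. With $b = 1/\Et[\xi/(1+\xi)] - 1/\Et[\xi] > 0$, we have
  \[
    \renorm[\Big]{\frac{\xi}{1+\xi}}
    = \frac{1}{1+\xi} \renorm{\xi} + \frac{\xi}{1+\xi} \, b .
  \]
  Both $\renorm{\xi/(1+\xi)}$ and $\renorm{\xi}$ have mean $1$. We may thus
  subtract from $g$ a supporting line at $b$, and assume that $g \geq 0 = g(b)$.
  Convexity then gives $g(\renorm{\xi/(1+\xi)}) \leq g(\renorm{\xi})$ pointwise.

  Next, $X \lecx Y$ implies $SX \lecx SY$. Indeed, given $\mathbf{A}$, we can
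  replace $X_i$ by $Y_i$ for one index $i$ at a time, because the other terms of
  the sum are independent of $T[i]$.

  Jensen's inequality gives $1 \lecx M_\infty$, so
  $\renorm{\ceff_1} = S1 \lecx SM_\infty = M_\infty$. If the lemma holds for $n$,
  then
  \[
    \renorm{\ceff_{n+1}} = S \renorm[\Big]{\frac{\ceff_n}{1+\ceff_n}}
    \lecx S \renorm{\ceff_n} \lecx SM_\infty = M_\infty . \qedhere
  \]
\end{proof}

Fix $p \in (1, \kappa \wedge 2)$ once and for all, so that $\psi(p) < 0$ and
$m \coloneqq \Et[M_\infty^p] < \infty$. Since $\phi(z) \leq \abs{z}^p$,
identity \eqref{eq:delta} and Lemma~\ref{lem:convex} give
\begin{equation}\label{eq:easy}
  \Phi(t) \leq m t^p \quad (t > 0), \qquad
  \delta_n \leq \Phi(u_n), \qquad \text{and therefore} \qquad
  u_{n+1} \sim u_n .
\end{equation}

Suppose for the rest of this section that $\kappa \leq 2$. For $z \geq 0$, the
derivative $\phi'(z) = 1 - (1+z)^{-2}$ lies between $(z \wedge 1)/2$ and
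$2(z \wedge 1)$. Hence, by Fact~\ref{fact:liu}, as $t \downarrow 0$,
\begin{equation}\label{eq:Phi}
  \Phi(t) \asymp t \int_0^\infty (ts \wedge 1) \, \Pt(M_\infty > s) \dd s
  \asymp
  \begin{cases}
    t^\kappa & \text{if $\kappa < 2$,} \\
    t^2 \log(1/t) & \text{if $\kappa = 2$.}
  \end{cases}
\end{equation}
Let $r_n = n^{-1/(\kappa-1)}$ if $\kappa < 2$, and $r_n = 1/(n \log n)$ if
$\kappa = 2$.

\begin{proposition}\label{prop:lower}
  If $\kappa \leq 2$, then $\liminf u_n / r_n > 0$. If in addition
  $\Phi(u_n) = O(\delta_n)$, then $u_n \asymp r_n$.
\end{proposition}

\begin{proof}
  Let $F(t) = t^{1-\kappa}$ if $\kappa < 2$, and $F(t) = 1/(t \log(1/t))$ if
  $\kappa = 2$. By \eqref{eq:Phi}, $-F'(t) \asymp 1/\Phi(t)$ as
  $t \downarrow 0$. Since $u_{n+1} \sim u_n$, the mean value theorem gives
  \[
    F(u_{n+1}) - F(u_n) \sim -F'(u_n) \, \delta_n \asymp \delta_n / \Phi(u_n).
  \]
  Summing and using \eqref{eq:easy}, we get $F(u_n) = O(n)$, and
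  $F(u_n) \asymp n$ under the additional assumption. Both claims follow, because
  $F$ is decreasing near $0$ and $F(\gamma r_n) \sim \gamma^{1-\kappa} n$ for
  each $\gamma > 0$.
\end{proof}

\section{Upper bound and almost sure convergence}

We use the following case of the Topchii--Vatutin inequality
(\cite{topchii_vatutin}, with the constant of \cite{alsmeyer_roesler}). Its short
proof is recalled in the appendix.

\begin{fact}\label{fact:tv}
  If $\xi_1, \dotsc, \xi_k$ are independent, integrable and centered, then
  \[
    \Et[\phi(\xi_1 + \dotsb + \xi_k)] \leq 2 \sum_{i=1}^k \Et[\phi(\xi_i)].
  \]
\end{fact}

The next lemma is the main step: it bounds a centered function of the tree in
terms of its failure to be fixed by $S$. Let $K = 1/(1 - e^{\psi(p)})$.

\begin{lemma}\label{lem:stability}
  Let $Z$ be an integrable function of the tree with $\Et[Z] = 0$. For every
  $\eps \in (0,1)$,
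  \[
    \Et[\phi(Z)] \leq K \eps^{1-p} \, \Et\abs{Z - SZ}
    + \frac{2}{\eps} \, \Et[\phi(\eps Z)].
  \]
\end{lemma}

\begin{proof}
  Let $D$ be the set of vertices $x \in T$ such that $\cd(y) > \eps$ for all
  $y \preceq x$; it contains the root. Let $L$ be the set of vertices outside $D$
  whose parent is in $D$, so that $\cd \leq \eps$ on $L$. We have
  \[
    N \coloneqq \Et \sum_{x \in D} \cd(x)
    \leq \eps^{1-p} \, \Et \sum_{x \in T} \cd(x)^p
    = \eps^{1-p} \sum_{k \geq 0} e^{k\psi(p)} = K \eps^{1-p}.
  \]
  Since $\cd > \eps$ on $D$, the sets $D$ and $L$ are almost surely finite. As
  $\cd(x) (SZ)_x = \sum_i \cd(xi) Z_{xi}$, telescoping gives
  \begin{equation}\label{eq:telescope}
    Z = \sum_{x \in D} \cd(x) (Z - SZ)_x + \sum_{x \in L} \cd(x) Z_x .
  \end{equation}

  For each word $x$, the variable $\cd(x) \mathbf{1}_{\{x \in D\}}$ depends only
  on the sequences $\mathbf{A}_y$ at the strict ancestors of $x$, so it is
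  independent of $T[x]$. The first sum in \eqref{eq:telescope} therefore has mean
  zero and $L^1$ norm at most $N \, \Et\abs{Z - SZ}$. So far we have not used
  that $Z$ is centered. Taking expectations in \eqref{eq:telescope} for the
  constant function $1$, we thus obtain
  \begin{equation}\label{eq:mass}
    \Et \sum_{x \in L} \cd(x) = 1.
  \end{equation}

  For the second sum, condition on $D$ and $(\mathbf{A}_x)_{x \in D}$. This
  determines $L$ and the values of $\cd$ on $L$. The trees $T[x]$, $x \in L$, are
  then independent copies of $T$, because for each finite set $d$ of words the
  event $\{D = d\}$ depends only on $(\mathbf{A}_x)_{x \in d}$. Moreover,
  $\phi(az) \leq (a/\eps) \phi(\eps z)$ for $0 < a \leq \eps$, by convexity.
  Fact~\ref{fact:tv} and \eqref{eq:mass} now give
  \[
    \Et \Big[ \phi \Big( \sum_{x \in L} \cd(x) Z_x \Big) \Big]
    \leq 2 \, \Et \sum_{x \in L} \phi(\cd(x) Z_x)
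    \leq \frac{2}{\eps} \, \Et \sum_{x \in L} \cd(x) \phi(\eps Z_x)
    = \frac{2}{\eps} \, \Et[\phi(\eps Z)].
  \]
  Since $\phi$ is $1$-Lipschitz, the lemma follows from \eqref{eq:telescope}.
\end{proof}

\begin{lemma}\label{lem:key}
  For all $n \geq 1$, $\lambda > 0$ and $\eps \in (0,1)$,
  \begin{equation}\label{eq:key}
    \Et \big[ \phi \big( \lambda (\ceff_n - u_n M_\infty) \big) \big]
    \leq 2K \eps^{1-p} \lambda \delta_n
    + \frac{4}{\eps} \, \Phi(\eps \lambda u_n).
  \end{equation}
\end{lemma}

\begin{proof}
  Apply Lemma~\ref{lem:stability} to $Z = \lambda(\ceff_n - u_n M_\infty)$. By
  \eqref{eq:rec} and $SM_\infty = M_\infty$,
  \[
    Z - SZ = \lambda (\ceff_n - \ceff_{n+1})
    - \lambda S\big(\phi(\ceff_n)\big).
  \]
  This is a difference of two non-negative variables of mean $\lambda\delta_n$,
  so $\Et\abs{Z - SZ} \leq 2\lambda\delta_n$. Also,
  $\phi(a - b) \leq \phi(a) + \phi(b)$ for $a, b \geq 0$, so
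  Lemma~\ref{lem:convex} gives
  $\Et[\phi(\eps Z)] \leq 2\Phi(\eps\lambda u_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}: order of the mean for $\kappa \leq 2$]
  By \eqref{eq:Phi}, $\limsup_{t \downarrow 0} \Phi(\eps t)/\Phi(t)$ is at most
  $\eps^\kappa$ times a constant that does not depend on $\eps$. As $\kappa > 1$,
  we can fix $\eps \in (0,1)$ such that $\Phi(\eps t) \leq \eps \Phi(t)/16$ for
  all small $t$. Convexity and $\phi(2z) \leq 4\phi(z)$ imply that
  $\phi(y + z) \leq 2\phi(y) + 2\phi(z)$. Thus, by \eqref{eq:delta} and by
  \eqref{eq:key} with $\lambda = 1$, for large $n$,
  \[
    \Phi(u_n)
    \leq 2\Et[\phi(\ceff_n)] + 2\Et[\phi(\ceff_n - u_n M_\infty)]
    \leq (2 + 4K\eps^{1-p}) \, \delta_n + \tfrac12 \Phi(u_n).
  \]
  Hence $\Phi(u_n) = O(\delta_n)$, and Proposition~\ref{prop:lower} gives
  $u_n \asymp r_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}: almost sure and $L^q$ convergence]
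  Here $\kappa$ is arbitrary. For $n \geq 2$, take $\lambda = 1/u_n$ and
  $\eps = \sqrt{u_n}$ in \eqref{eq:key}. By \eqref{eq:easy},
  \[
    \Et \big[ \phi ( \renorm{\ceff_n} - M_\infty ) \big]
    \leq (2K + 4) \, m \, u_n^{(p-1)/2} .
  \]
  For $k \geq 2$, let $n_k$ be the first $n$ such that $u_n \leq k^{-4/(p-1)}$.
  The bound above is summable along $(n_k)$, so
  $\renorm{\ceff_{n_k}} \to M_\infty$ almost surely. Since $u_{n+1} \sim u_n$, we
  have $u_{n_k} \sim k^{-4/(p-1)}$, and so $u_{n_{k+1}} \sim u_{n_k}$. For
  $n_k \leq n \leq n_{k+1}$, monotonicity gives
  \[
    \frac{\ceff_{n_{k+1}}}{u_{n_k}} \leq \renorm{\ceff_n}
    \leq \frac{\ceff_{n_k}}{u_{n_{k+1}}},
  \]
  and therefore $\renorm{\ceff_n} \to M_\infty$ almost surely.

  If $q \geq 1$ and $\Et[M_\infty^q] < \infty$, then Lemma~\ref{lem:convex} and
  Fatou's lemma show that $\Et[\renorm{\ceff_n}^q] \to \Et[M_\infty^q]$. Almost
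  sure convergence together with convergence of the norms implies convergence in
  $L^q$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm}: the mean for $\kappa > 2$]
  By \eqref{eq:delta},
  \[
    \frac{\delta_n}{u_n^2}
    = \Et \bigg[ \frac{\renorm{\ceff_n}^2}{1 + u_n \renorm{\ceff_n}} \bigg].
  \]
  This is at most $\Et[M_\infty^2]$ by Lemma~\ref{lem:convex}, and its lower
  limit is at least $\Et[M_\infty^2]$ by Fatou's lemma. Hence
  $1/u_{n+1} - 1/u_n = \delta_n/(u_n u_{n+1}) \to \Et[M_\infty^2]$, and summing
  gives $1/u_n \sim n \Et[M_\infty^2]$. Finally, squaring
  $M_\infty = SM_\infty$ yields
  \[
    \Et[M_\infty^2] = \Et[M_\infty^2] \; \Et \sum_i A(i)^2
    + \Et \sum_{i \neq j} A(i) A(j).
  \]
  Since $\Et \sum_i A(i)^2 = e^{\psi(2)} < 1$, this gives the stated constant.
\end{proof}

\section*{Appendix: proof of Fact~\ref{fact:tv}}

The second derivative $\phi''(z) = 2(1 + \abs{z})^{-3}$ is positive, even and
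decreasing in $\abs{z}$. Its integral over any interval of length $s$ is
therefore at most $\int_{-s}^{s} \phi'' = 2\phi'(s)$. That is,
$\abs{\phi'(y \pm s) - \phi'(y)} \leq 2\phi'(s)$ for $s \geq 0$. Integrating over
$s \in [0, \abs{z}]$ gives
\[
  \phi(y + z) \leq \phi(y) + \phi'(y) z + 2\phi(z), \qquad y, z \in \R.
\]
Take $y = \xi_1 + \dotsb + \xi_{k-1}$ and $z = \xi_k$. The term $\phi'(y) z$ has
mean zero, because $\phi'$ is bounded and $\xi_k$ is centered and independent of
$y$. The inequality follows by induction on $k$. \qed

\begin{thebibliography}{99}

\bibitem{abl}
L.~Addario-Berry, N.~Broutin and G.~Lugosi.
Effective resistance of random trees.
\emph{Ann. Appl. Probab.}, 19(3):1092--1107, 2009.

\bibitem{alsmeyer_roesler}
G.~Alsmeyer and U.~R\"osler.
The best constant in the Topchii--Vatutin inequality for martingales.
\emph{Statist. Probab. Lett.}, 65:199--206, 2003.

\bibitem{avb}
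I.~Ayuso Ventura and Q.~Berger.
Non-linear conductances of Galton--Watson trees and application to the (near)
critical random cluster model.
arXiv:2404.11564, 2024.

\bibitem{biggins_kyprianou}
J.~D. Biggins and A.~E. Kyprianou.
Seneta--Heyde norming in the branching random walk.
\emph{Ann. Probab.}, 25(1):337--360, 1997.

\bibitem{chl}
D.~Chen, Y.~Hu and S.~Lin.
Resistance growth of branching random networks.
\emph{Electron. J. Probab.}, 23, Paper No.~52, 2018.

\bibitem{doyle_snell}
P.~G. Doyle and J.~L. Snell.
\emph{Random walks and electric networks}.
Mathematical Association of America, 1984.

\bibitem{fellman}
J.~Fellman.
The effect of transformations on Lorenz curves.
\emph{Econometrica}, 44(4):823--824, 1976.

\bibitem{hu}
Y.~Hu.
Local times of subdiffusive biased walks on trees.
\emph{J. Theoret. Probab.}, 30(2):529--550, 2017.

\bibitem{hu_shi}
Y.~Hu and Z.~Shi.
A subdiffusive behaviour of recurrent random walk in random environment on a
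regular tree.
\emph{Probab. Theory Related Fields}, 138(3-4):521--549, 2007.

\bibitem{jagers}
P.~Jagers.
General branching processes as Markov fields.
\emph{Stochastic Process. Appl.}, 32(2):183--212, 1989.

\bibitem{jakobsson}
U.~Jakobsson.
On the measurement of the degree of progression.
\emph{J. Public Econ.}, 5:161--168, 1976.

\bibitem{liu}
Q.~Liu.
On generalized multiplicative cascades.
\emph{Stochastic Process. Appl.}, 86(2):263--286, 2000.

\bibitem{lyons}
R.~Lyons.
A simple path to Biggins' martingale convergence for branching random walk.
In \emph{Classical and modern branching processes}, IMA Vol. Math. Appl.~84,
pages 217--221. Springer, 1997.

\bibitem{lyons_pemantle}
R.~Lyons and R.~Pemantle.
Random walk in a random environment and first-passage percolation on trees.
\emph{Ann. Probab.}, 20(1):125--136, 1992.

\bibitem{lyons_peres}
R.~Lyons and Y.~Peres.
\emph{Probability on trees and networks}.
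Cambridge University Press, 2016.

\bibitem{rousselin}
P.~Rousselin.
Conductance of a subdiffusive random weighted tree.
arXiv:1905.00821, 2019.

\bibitem{topchii_vatutin}
V.~A. Topchii and V.~A. Vatutin.
Maximum of the critical Galton--Watson processes and left-continuous random
walks.
\emph{Theory Probab. Appl.}, 42:17--27, 1997.

\end{thebibliography}
\end{document}
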